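\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\flr#1{\lfloor#1\rfloor}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\tZ{\wt{\mathbb Z}}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cR{\mathcal R}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\fM{\mathfrak M}\def\fB{\mathfrak B}\def\fo{\mathfrak o}
\def\bx{\mathbf x}\def\by{\mathbf y}
\def\al{\alpha}\def\ga{\gamma}\def\ep{\epsilon}\def\si{\sigma}\def\ze{\zeta}
\def\Ga{\Gamma}\def\La{\Lambda}\def\Si{\Sigma}\def\Th{\Theta}\def\De{\Delta}
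\def\dbar{\bar\partial}\def\prt{\partial}
\def\age{\operatorname{age}}\def\Ind{\operatorname{Ind}}
\def\Rot{\operatorname{Rot}}\def\diag{\operatorname{diag}}
\def\Im{\operatorname{Im}}\def\top{\mathrm{top}}

\begin{document}

\title{Orientability in Real Gromov-Witten Theory of Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give necessary and sufficient conditions for the spaces of real maps to a symplectic
orbifold to be orientable in all genera.
The isotropy groups of the target are arbitrary, and the domains may have orbifold marked
points and orbifold nodes.
The conditions known for manifolds remain sufficient for smooth domains,
but a new obstruction appears at the real orbifold nodes.
For isotropy groups of odd order, it is a parity condition on the ages of twisted sectors,
which the mirror quintic orbifold violates.
We also determine the weighted projective spaces whose moduli spaces of stable real maps
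are all orientable.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Signed counts of real curves depend on orienting moduli spaces of real maps.
Georgieva and Zinger \cite[Theorem~1.2]{GZ1} found topological conditions on a real symplectic
manifold under which the moduli spaces of maps from smooth domains are orientable in every
genus and for every involution on the domain.
They later extended the orientations across nodal domains \cite[Theorem~1.3]{GZ2}.
Georgieva and Ionel \cite[Appendix~A]{GI} weakened the conditions; see also~\cite{GZ3}.
Cr\'etois~\cite{Cr} described the orientation system for smooth domains in terms of divisors
and Pin structures.

In all these works the target is a manifold, whereas complex Gromov-Witten theory has long been
available for orbifolds \cite{CR,AV}.
Twisted sectors for Lagrangians and for anti-symplectic symmetries are studied
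in~\cite{COW} and~\cite{Li}, but we know of no treatment of the orientability problem for real
maps to orbifolds.
In this paper, we extend the main theorem of~\cite{GZ1} to all compact orbifolds and to nodal
domains, with conditions that are necessary as well as sufficient; see Theorem~\ref{main_thm}.
The direct analogue of \cite[Theorem~1.3]{GZ2} turns out to be false, even for Calabi-Yau
threefolds; see Example~\ref{CY_eg}.

A \textsf{real symplectic orbifold} $(\cX,\omega,\phi)$ is a compact connected symplectic
orbifold, not necessarily effective, with a $\Z_2$-action~$\phi$ reversing~$\omega$.
Let $\cY\!=\![\cX/\phi]$.
An element of an isotropy group~$G_y$ of~$\cY$ is \textsf{even} if it belongs to the isotropy
group of~$\cX$ and \textsf{odd} otherwise.
The \textsf{real locus}~$\cR$ is the orbifold of pairs $(y,k)$, with $k\!\in\!G_y$ an odd
involution, taken up to the arrows of~$\cX$.
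For example, if a finite group~$G$ acts on a manifold~$X$, with an index~2 subgroup~$G^+$
preserving~$\omega$ and the other elements reversing~it, then
$$\cX=[X/G^+],\qquad \cY=[X/G],\qquad
\cR=\Big[\bigsqcup_{k\notin G^+,\,k^2=1}\!\!\!X^k\Big/G^+\Big].$$
A \textsf{real bundle pair} $V$ over $(\cX,\phi)$ is a complex orbibundle with a conjugation
lifting~$\phi$.
Its real part is a real orbibundle $V^{\phi}$ over~$\cR$.

Denote by $\ov\fB_{g,l}$ the space of smooth representable $\Z_2$-equivariant maps
$u\!:(\Si,\si)\!\lra\!(\cX,\phi)$.
Here $\Si$ is a connected genus~$g$ balanced twisted nodal curve in the sense of~\cite{AV},
$\si$ is an anti-holomorphic involution of any topological type, and $\Si$ has $l$ conjugate
pairs of marked points of any orders.
Let $\fB_{g,l}\!\subset\!\ov\fB_{g,l}$ be the subspace of maps from smooth curves.
For an $\omega$-compatible~$J$ reversed by~$\phi$ and a degree~$B$, these spaces contain
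the moduli spaces
$$\fM_{g,l}(\cX,B;J)^{\phi}\subset\ov\fM_{g,l}(\cX,B;J)^{\phi}$$
of stable real $J$-holomorphic maps.
The \textsf{orientation line}~$\cL$ over $\ov\fB_{g,l}$ is the tensor product of the determinant
of a real Cauchy-Riemann operator on~$u^*T\cX$ and the determinant of the deformation complex
of the marked real twisted curve.
It restricts to the top exterior power of the virtual tangent bundle of each moduli space.
We call a moduli space \textsf{orientable} if this restriction~is.
We set $\lambda\!=\!w_1(\det\dbar_{\C})$, where $\dbar_{\C}$ is the operator on the trivial
rank~1 real bundle pair.
If $g\!+\!l\!\ge\!2$, this is the pullback of~$w_1$ of the Deligne-Mumford space of real curves.

Let $Y$ and $R$ be the classifying spaces of~$\cY$ and~$\cR$.
The double cover $\cX\!\lra\!\cY$ determines a class $a\!\in\!H^1(Y;\Z_2)$ and a local
system~$\tZ$.
In Section~\ref{setup_sec}, we define a space~$A$ over~$Y$ by adding to $R\!\times\!B\Z_2$
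a surface for each kind of real orbifold node and a torus for each loop in the inertia orbifold.
Each generic loop~$\ga$ of real maps sweeps out a class $[\ga]\!\in\!H_3(Y,A;\tZ)$.
Each orientation~$\fo$ of~$\cR$ determines a class
$$\Th_{\fo}\in H^3(Y,A;\Z_2).$$
It is given by~\eqref{Th_e} in terms of Stiefel-Whitney classes and the isotropy representations.
We call $\xi\!\in\!H_3(Y,A;\tZ)$ \textsf{toral} if $\prt\xi\!\in\!H_2(A;\tZ)$ is represented by
the added tori together with tori and Klein bottles in $R\!\times\!B\Z_2$.

\begin{thm}\label{main_thm}
Let $(\cX,\omega,\phi)$ be a real symplectic $2n$-orbifold.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $\fo$ is an orientation of~$\cR$ and $\ga$ is a generic loop in~$\ov\fB_{g,l}$, then
$$\lr{w_1(\cL),\ga}=(n\!+\!1)\lr{\lambda,\ga}+\lr{\Th_{\fo},[\ga]}.$$
\item The line $\cL$ is orientable over $\ov\fB_{g,l}$ for all $g$ and~$l$ if and only if
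$n$ is odd and $\cR$ has an orientation~$\fo$ such that $\Th_{\fo}$ vanishes on $H_3(Y,A;\tZ)$.
\item The line $\cL$ is orientable over $\fB_{g,l}$ for all $g$ and~$l$ if and only if
$n$ is odd and $\cR$ has an orientation~$\fo$ such that $\Th_{\fo}$ vanishes on the toral classes.
\end{enumerate}
Without the parity requirement on~$n$, the conditions in~(2) and~(3) are equivalent to
the identity $w_1(\cL)\!=\!(n\!+\!1)\lambda$ on the respective spaces.
\end{thm}

The next definition is the orbifold version of the condition in \cite[Definition~A.1]{GI}.
The condition of \cite[Definition~1.1]{GZ1} is the special case in which $\cX$ is a manifold
and $L$ has a conjugation.

\begin{dfn}\label{ro_dfn}
A real symplectic orbifold is \textsf{real-orientable} if there is a complex line orbibundle~$L$
over~$\cX$ such that $\La_{\C}^{\top}T\cX\!\approx\!L\!\otimes\!\phi^*\ov{L}$ as real bundle pairs
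and $w_2(T\cR)\!=\!w_2(L)|_{\cR}$.
\end{dfn}

If an even element $h\!\in\!G_y$ acts on $T_y\cX$ with eigenvalues $e^{2\pi i\theta_j}$, where
$0\!\le\!\theta_j\!<\!1$, its \textsf{age} is $\sum\theta_j$.

\begin{crl}\label{ro_crl}
Let $(\cX,\omega,\phi)$ be a real-orientable $2n$-orbifold and $J$ be as above.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Every space $\fM_{g,l}(\cX,B;J)^{\phi}$ has $w_1\!=\!(n\!+\!1)\lambda$, and so is orientable
if $n$ is odd.
\item If $n$ is odd and the isotropy groups of~$\cX$ have odd order, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item all spaces $\ov\fM_{g,l}(\cX,B;J)^{\phi}$ are orientable;
\item all spaces $\ov\fM_{g,l}(\cX,0;J)^{\phi}$ are orientable;
\item if $(y,k)\!\in\!\cR$ and $h\!\in\!G_y$ is an even element of order~$r$ with
$khk\!=\!h^{-1}$, then
\begin{equation}\label{age_e}
r\big(\age(h^2)-\age(h)\big)\in2\Z.
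\end{equation}
\end{enumerate}
\end{enumerate}
\end{crl}

For manifolds, Corollary~\ref{ro_crl} recovers \cite[Theorem~1.2]{GZ1} and the orientability
statements for odd~$n$ in \cite{GZ2,GI}.

\begin{eg}\label{CY_eg}
Consider the following Calabi-Yau orbifolds with the standard conjugations:
\begin{itemize}[leftmargin=*]
\item the mirror quintic $[Q/\Z_5^3]$, where $Q\!\subset\!\P^4$ is the Fermat quintic;
\item $[T^6/\Z_7]$, where $T^6\!=\!\C^3/\Z[e^{2\pi i/7}]$ and $\Z_7$ acts with weights $(1,2,4)$.
\end{itemize}
Each has an invariant real holomorphic volume form, and its real locus is an orientable
3-manifold.
Thus, both are real-orientable with $L$ trivial.
The second satisfies~\eqref{age_e}, because doubling permutes the weights.
The first does not: at $[0,0,0,1,-1]\!\in\!Q$, the element~$h$ with weights $(1,2,2,0,0)$ has
age~1, while $h^2$ has age~2.
So all uncompactified moduli spaces of the mirror quintic orbifold are orientable,
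but some compactified ones are not.
\end{eg}

Isotropy of even order behaves differently, as the next theorem shows.

\begin{thm}\label{wps_thm}
Let $\cX\!=\!\P(w_0,\ldots,w_n)$, with $n\!\ge\!2$, be a weighted projective space with
its standard complex structure~$J$ and conjugation~$\phi$.
All spaces $\fM_{g,l}(\cX,B;J)^{\phi}$ are orientable if and only~if
\begin{equation}\label{wps_e1}
n\not\in2\Z,\qquad \sum_j w_j\in2\Z,\qquad \sum_j w_j^2\equiv\sum_j w_j\pmod4.
\end{equation}
All spaces $\ov\fM_{g,l}(\cX,B;J)^{\phi}$ are orientable if and only if \eqref{wps_e1} holds and,
for every $r\!\ge\!2$ dividing one of the weights and every $d$ prime to~$r$,
\begin{equation}\label{wps_e2}
\sum_j w_j\flr{dw_j/r}\not\in2\Z~~\hbox{if $r$ is even},\qquad
\sum_j\big(\flr{2dw_j/r}-\flr{dw_j/r}\big)\in2\Z~~\hbox{if $r$ is odd}.
\end{equation}
\end{thm}

For example, $\P(1,2,4,7)$ and $\P(1,1,3,3)$ satisfy both~\eqref{wps_e1} and~\eqref{wps_e2},
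while $\P(1,1,1,5)$ and $\P(1,1,2,2)$ satisfy only~\eqref{wps_e1}.

The necessity statements of Theorem~\ref{main_thm} concern all smooth real maps.
The moduli spaces for a particular~$J$ may be too small to contain the loops we construct.
In Corollary~\ref{ro_crl}(2) and Theorem~\ref{wps_thm}, the conditions are necessary for
the moduli spaces themselves.
We address only orientability and do not construct virtual classes.

The proof of Theorem~\ref{main_thm} has two parts.
In Section~\ref{sign_sec}, we compute the sign of a loop.
The use of mapping tori follows~\cite{GZ1}, and the use of divisors follows~\cite{Cr}.
The new step removes the isotropy representation at a node by modifying the bundle along
a divisor passing through that node.
The resulting local terms are mod~2 counterparts of the node terms in Chiodo's formula~\cite{Ch},
which we do not use.
In Section~\ref{topol_sec}, we realize homology classes by loops.
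The handle slides used there are in the spirit of the stabilization arguments of~\cite{Liv,DT};
degree one maps from surface bundles to closed oriented 3-manifolds are constructed in~\cite{BW}.
We establish Theorem~\ref{main_thm} and Corollary~\ref{ro_crl} in Section~\ref{pf_sec}
and Theorem~\ref{wps_thm} in Section~\ref{wps_sec}.

\section{Setup}
\label{setup_sec}

Up to homotopy, maps from a manifold to an orbifold are the same as maps to its classifying space.
A \textsf{twisted orientation} of a manifold over~$Y$ is an isomorphism of its orientation system
with the pullback of~$\tZ$.
Since the oriented bordism groups of a point vanish in degrees 1, 2, and~3, twisted-oriented
bordism agrees with $H_*(\,\cdot\,;\tZ)$ in degrees at most~3.

The real deformation of a real node of order~$r$ is modeled on $[\cU/\lr{h}]$, where
$$\cU=\big\{(x,y)\!\in\!\C^2\!:t\!\equiv\!xy\!\in\!\R\big\},\qquad
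h(x,y)=(\ze x,\ze^{-1}y),\qquad \ze=e^{2\pi i/r}.$$
The coarse family is $\bx\by\!=\!t^r$, with $\bx\!=\!x^r$ and $\by\!=\!y^r$.
The isotropy group~$\Ga$ of the node in $[\Si/\si]$ is generated by~$h$ and an odd element~$k$,
which acts anti-linearly in suitable coordinates.
After rescaling the coordinates and multiplying~$k$ by a power of~$h$, the point $k(x,y)$
is given by one~of
$$\hbox{(H)}~~(\bar x,\bar y),\qquad \hbox{(E)}~~(\bar y,\bar x),\qquad
\hbox{(E$'$)}~~\big(e^{\pi i/r}\bar y,e^{-\pi i/r}\bar x\big)~\hbox{with $r$ even}.$$
We write
$$x=pe^{i\al},\qquad y=qe^{-i\al},\qquad (p,q)=\varrho(\cos\psi,\sin\psi),\qquad
(\psi,\al)\sim(\psi\!+\!\pi,\al\!+\!\pi).$$
A small fixed value of~$\varrho$ defines a torus $\wt{K}\!\subset\!\cU$.
The \textsf{link} $K\!=\!\wt{K}/\Ga$ is a surface whose boundary consists of the real circles:
$$\begin{array}{c|c|c|c}
\hbox{type}&k(\psi,\al)&r~\hbox{odd}&r~\hbox{even}\\ \hline
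\hbox{(H)}&(\psi,-\al)&\hbox{M\"obius band},~\prt K\!:\al\!=\!0&
\hbox{annulus},~\prt K\!:\al\!=\!0,\pi/r\\
\hbox{(E)}&(\pi/2\!-\!\psi,\al)&\hbox{M\"obius band},~\prt K\!:\psi\!=\!\pi/4&
\hbox{annulus},~\prt K\!:\psi\!=\!\pm\pi/4\\
\hbox{(E$'$)}&(\pi/2\!-\!\psi,\al\!+\!\pi/r)&&\hbox{Klein bottle}
\end{array}$$

A \textsf{twisted node}~$\nu$ of~$\cY$ is one of these models with $r\!\ge\!2$, together with
a parity-preserving injection $\Ga\!\lra\!G_y$.
It determines a map $K_{\nu}\!\lra\!B\Ga\!\lra\!Y$ whose restriction to~$\prt K_{\nu}$
factors through the natural map $R\!\times\!B\Z_2\!\lra\!Y$.
A loop~$\eta$ in the inertia orbifold of~$\cX$ is a representable map
$S^1\!\times\!B\Z_r\!\lra\!\cX$ for some $r\!\ge\!1$.
It gives a map to~$Y$ from the boundary torus~$T_{\eta}$ of $S^1\!\times\![D^2/\Z_r]$,
on which $a$ vanishes.
Define
$$A=\Big((R\!\times\!B\Z_2)\cup\bigsqcup_{\nu}K_{\nu}\Big)\sqcup\bigsqcup_{\eta}T_{\eta},$$
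with each $K_{\nu}$ attached along its boundary.
We regard $A$ as a subspace of~$Y$ by passing to the mapping cylinder.

A \textsf{generic loop}~$\ga$ is a family $(M,\si)\!\lra\!S^1$ of marked real twisted curves
with a real representable map $u\!:M\!\lra\!\cX$, in which all but finitely many fibers are smooth.
Each singular fiber is required to have one node, near which $M$ is one of the above models,
with $\pm t$ a local coordinate on~$S^1$.
The curves with more nodes have codimension at least~2 in the smoothing parameters,
and so every loop in~$\ov\fB_{g,l}$ is homotopic to a generic one.

The \textsf{singular set} of $[M/\si]$ consists of the real points, the nodes, and the marked
circles.
The complement~$N$ of an open regular neighborhood of this set is a compact twisted-oriented
3-manifold.
After a homotopy of~$u$, the links of the nodes of order $r\!\ge\!2$ map to the
surfaces~$K_{\nu}$, and the tori around the marked circles map to the tori~$T_{\eta}$.
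The rest of~$\prt N$, including the links of the ordinary nodes, maps to $R\!\times\!B\Z_2$.
This defines $[\ga]\!\in\!H_3(Y,A;\tZ)$.

We next fix $\Ga$-equivariant frames over~$\wt{K}$ for certain representations of~$\Ga$,
which we call \textsf{blocks}.
In type~(H), let $\C_m$ be the line on which $h$ acts by~$\ze^m$ and $k$ by conjugation.
In types~(E) and~(E$'$), consider a plane $L\!\oplus\!kL$, with $L\!\approx\!\C$ an eigenline of~$h$.
For an $h$-equivariant function~$\varphi$ with values in~$L$, put
$$\varphi^k=k\circ\varphi\circ k^{-1},\qquad
\Ind\varphi=\big(\varphi\!+\!\varphi^k,\,i\varphi\!-\!i\varphi^k\big).$$
Denote by $\Rot(\psi)$ the rotation matrix through~$\psi$.
The blocks and their frames are:
\begin{enumerate}[label=(B\arabic*),start=0,leftmargin=*]
\item in any type, the trivial line, with the frame $\pm1$;
\item in type (H), the line $\C_m$ with $m$ even and $0\!<\!|m|\!\le\!r$, with the frame
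$\pm e^{im\al}$;
\item in type (H) with $r$ even, the plane $\C_m\!\oplus\!\C_{m'}$ with $m,m'$ odd and
$0\!<\!m,m'\!<\!r$, with the frame $\diag(e^{im\al},e^{im'\al})\Rot(\psi)$;
\item in types (E) and (E$'$), the plane $L\!\oplus\!kL$ with $h|_L\!=\!\ze^m$ and
$0\!<\!m\!\le\!r/2$, with the frame $\Ind(e^{im(\al+\psi)})$;
\item in type (E) with $r$ even, the trivial line, with the frame $\pm ie^{2i\psi}$.
\end{enumerate}

Let $V$ be a real bundle pair over $(\cX,\phi)$ and $\fo$ be an orientation of~$V^{\phi}$.
For each~$\nu$, the representation~$V_y$ is a sum of blocks (B0)--(B3), as follows.
In type~(H), it is a sum of lines~$\C_m$.
If $r$ is odd, we take $m$ even with $|m|\!<\!r$.
If $r$ is even, we take $0\!\le\!m\!<\!r$; the number of odd~$m$ is even, because $h^{r/2}$
preserves the orientation of~$V_y^k$.
In the other types, $k$ interchanges the $\ze^m$ and $\ze^{-m}$ eigenspaces of~$h$.
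The $(-1)$-eigenspace is even-dimensional in type~(E), because $h$ preserves the orientation
of~$V_y^k$, and is quaternionic in type~(E$'$).

Fix such a decomposition for each~$\nu$, and let $\tau_{\nu}$ be the resulting frame.
There is a unique frame~$e_{\nu}$ of the trivial line, of kind (B0), (B4), or (B1) with $m\!=\!r$,
such that $\tau_{\nu}\!\oplus\!e_{\nu}$ is a positive frame of $V^{\phi}\!\oplus\!\R$
along~$\prt K_{\nu}$; we take $e_{\nu}\!=\!1$ if $\prt K_{\nu}$ is empty.
We define the following objects over~$A$.
\begin{itemize}[leftmargin=*]
\item The line $\La_{\C}^{\top}V$ descends to a real plane bundle~$\La$ over~$Y$.
Let $s$ be its nowhere zero section over~$A$ given by~$\fo$ on $R\!\times\!B\Z_2$,
by $e_{\nu}\det\tau_{\nu}$ on~$K_{\nu}$, and by any trivialization on~$T_{\eta}$.
The last exists because $c_1(\La|_{T_{\eta}})$ is torsion.
\item Let $E$ be the real vector bundle obtained from $V^{\phi}\!\oplus\!\R$ over
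$R\!\times\!B\Z_2$ and trivial bundles over all~$K_{\nu}$ and~$T_{\eta}$ by gluing with the frames
$\tau_{\nu}\!\oplus\!e_{\nu}$.
\item Let $c\!=\!\sum c_{\nu}[K_{\nu}]^*\!\in\!H^2(A;\Z_2)$, where $[K_{\nu}]^*$ is the image of
the generator of $H^2(K_{\nu},\prt K_{\nu};\Z_2)$.
Here $c_{\nu}\!=\!1$ if $r$ is even and $e_{\nu}$ is not of kind~(B4), and $c_{\nu}\!=\!0$ otherwise.
\end{itemize}
With $w_2(\La,s)\!\in\!H^2(Y,A;\Z_2)$ the relative class and $\delta$ the coboundary, we set
\begin{equation}\label{Th_e}
\Th_{\fo}(V)=a\cup w_2(\La,s)+\delta\big(w_2(E)\!+\!c\big),\qquad \Th_{\fo}=\Th_{\fo}(T\cX).
\end{equation}
All statements below hold for any choice of the decompositions into blocks.

A nowhere zero complex function~$f$ on the double cover of~$A$ which is conjugated by the deck
transformation has a class $[f]\!\in\!H^1(A;\Z_2)$.
For generic~$f$, it is dual to the locus $\{f\!<\!0\}$; for the constant function, $[-1]\!=\!a$.
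Furthermore,
\begin{equation}\label{change_e}
a\cup w_2(\La,fs)=a\cup w_2(\La,s)+\delta\big(a\cup[f]\big).
\end{equation}
In particular, the choice of $s$ on~$T_{\eta}$ is immaterial.

Finally, let $W$ be a real bundle pair over the total space~$M$ of a generic loop.
Near a node or a marked point, $W$ is pulled back from a representation, and we use real
Cauchy-Riemann operators~$D_W$ that are standard there.
Over a short interval, twisting by enough conjugate pairs of smooth points makes these operators
surjective.
Their kernels then form a vector bundle, topologized by convergence away from the node.
This is the usual linear gluing, done equivariantly on the neck, and it defines the topology
of~$\det D_W$.
For holomorphic families, $\det D_W$ is the real part of the determinant of cohomology~\cite{KM}.
Put
$$\ep(W)=\big\langle w_1(\det D_W)+(\operatorname{rk}W)\lambda,S^1\big\rangle\in\Z_2.$$
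This number is additive in~$W$ and invariant under deformations.
It vanishes for $W\!=\!L\!\oplus\!\si^*\ov{L}$, whose real operator is identified with the complex
operator on~$L$.
Suppose $W'\!\subset\!W$ is locally the image of a holomorphic matrix whose determinant has
finitely many zeros on each fiber.
The real invariant sections of $W/W'$ then form a vector bundle~$Q$ over~$S^1$, and the exact
sequence of kernels gives
\begin{equation}\label{Q_e}
\ep(W)=\ep(W')+\lr{w_1(Q),S^1}.
\end{equation}

We use two known results about ordinary curves.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The determinant of the deformation complex of a nodal real curve with conjugate pairs of
marked points has $w_1\!=\!\lambda$.
For stable curves, this is the $n\!=\!0$ case of \cite[Theorem~1.3]{GZ2}.
The general case follows by adding pairs of marked points, since the fibers of the forgetful
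morphisms are oriented.
\item Let $(\Si,\si)$ be smooth and $f\!:\Si\!\lra\!\mathrm{SL}_n\C$ satisfy
$f\!\circ\!\si\!=\!\bar f$.
Then $f$ acts on the orientations of $\det\dbar_{\C^n}$ by~$(-1)^b$, where $b$ is the number of real
circles on which $f$ is nontrivial in $\pi_1(\mathrm{SO}(\infty))$.
See \cite[Proposition~1.2]{Cr} or the proof of \cite[Lemma~A.2]{GZ1}.
\end{enumerate}
The deformation space of a twisted curve is obtained from that of its coarse curve by taking
an $r$-th root~$t$ of the smoothing parameter of each node of order~$r$~\cite{Ol}.
The Jacobian $rt^{r-1}$ changes sign at $t\!=\!0$ precisely when $r$ is even.
Along with~(F1), this gives
\begin{equation}\label{L_e}
\lr{w_1(\cL),\ga}=(n\!+\!1)\lr{\lambda,\ga}+\ep_{T\cX}(\ga),\quad\hbox{where}\quad
\ep_V(\ga)\equiv\ep(u^*V)+\#\{\hbox{nodes of even order}\}.
\end{equation}

\section{The sign of a loop}
\label{sign_sec}

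In this section, we express $\ep_V$ in terms of~$\Th_{\fo}(V)$.
We begin with families of ordinary curves, for which the real locus~$M^{\si}$ is a closed surface.
A generic section of $\La_{\C}^{\top}W$ which is real and is positive on~$M^{\si}$ vanishes
along a closed curve~$Z$ in $\mathring{N}\!\equiv\!(M\!-\!M^{\si})/\si$.

\begin{lmm}\label{ord_lmm}
If all nodes and marked points of a generic loop have order~1 and $W^{\si}$ is oriented, then
$$\ep(W)=\lr{a,Z}+\lr{w_2(W^{\si}),M^{\si}}.$$
\end{lmm}

\begin{proof}
Let $C$ be a section of $\mathring{N}\!\lra\!S^1$.
Split off a line from~$W$ near~$C$, and twist this line by minus the preimage of~$C$ in~$M$.
We obtain $W'\!\subset\!W$ with $[Z]\!=\![Z']\!+\![C]$ and with the same real part.
The bundle~$Q$ in~\eqref{Q_e} has rank~2.
It is oriented by a choice of one of the two points over~$C$, and so $w_1(Q)$ evaluates
to~$\lr{a,C}$.
Thus, the claims for $W$ and~$W'$ are equivalent.

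The smooth fibers of $\mathring{N}\!\lra\!S^1$ are connected.
Any loop can therefore be deformed into a concatenation of monotone arcs with endpoints on
a fixed section~$C_0$.
Each such arc differs from an arc of~$C_0$ by a difference of two sections.
It follows that sections generate $H_1(\mathring{N};\Z)$.
Using the above modifications and their inverses, we can thus assume that $[Z]\!=\!0$.
Since $[Z]$ is dual to the relative twisted Euler class, $\La_{\C}^{\top}W$ then has a nowhere zero
real section~$s$ which is positive on~$M^{\si}$.

Cut $S^1$ at smooth fibers into intervals containing at most one singular fiber each.
Over each interval, $M$ retracts equivariantly onto a fiber.
On this fiber, $W$ has a real frame with determinant~$s$.
Indeed, such a frame exists on the real locus, which is a graph, and it extends over the
2-dimensional quotient because $\mathrm{SL}_n\C$ is simply connected.
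These frames identify $\det D_W$ with $\det\dbar_{\C^n}$ over the intervals.
By~(F2), $\ep(W)$ is the number of real circles over the cuts on which the transition function
is nontrivial in $\pi_1(\mathrm{SO}(\infty))$.
This number is $\lr{w_2(W^{\si}),M^{\si}}$.
\end{proof}

Now let the loop be arbitrary and $W^{\si}$ be oriented away from the nodes of order $r\!\ge\!2$.
Suppose that near each such node $W$ is a sum of blocks whose frames together are positive on
the real circles.
As in Section~\ref{setup_sec}, the frames define a section~$s$ of $\La_{\C}^{\top}W$ and a
bundle~$E$ over~$\prt N$.
Let $Z\!\subset\!N$ be the zero set of a generic extension of~$s$, and put
$$\theta(W)=\lr{a,Z}+\lr{w_2(E),\prt N}.$$

\begin{prp}\label{node_prp}
With the above assumptions, $\ep(W)=\theta(W)+\#\{\hbox{blocks of kind (B4)}\}$.
\end{prp}

\begin{proof}
(1) Near the marked points, replace $W$ by its sheaf of invariant sections on the coarse curve.
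This does not change the kernel or cokernel of~$D_W$.
By~\eqref{change_e}, we can choose $s$ to extend over the coarse neighborhoods of the marked circles.
So we may ignore the marked points.

Suppose first that all blocks are of kind~(B0).
Then $W$ descends to the coarse family, and its frames extend over neighborhoods of the nodes.
Near each node, deform $\bx\by\!=\!t^r$ by replacing $t^r$ with a nearby function which has one
simple zero if $r$ is odd and no zeros if $r$ is even.
The frames orient the real part of~$W$ over the new family, and neither $\ep(W)$ nor
$\theta(W)$ changes.
The claim now follows from Lemma~\ref{ord_lmm}.

(2) We reduce to this case by replacing the other blocks one at a time.
For a block of rank~$j$ with frame~$\tau$, we give below a $\Ga$-equivariant holomorphic
$j\!\times\!j$ matrix~$\Phi$ with the following properties:
\begin{itemize}[leftmargin=*]
\item $\det\Phi$ does not vanish identically on either branch of the node;
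\item for small $t\!\neq\!0$, it has exactly one conjugate pair of simple non-real zeros on the coarse
fiber, and these converge to the node as $t\!\lra\!0$;
\item $f\!\equiv\!\det\Phi/\det\tau$ is positive on the real circles.
\end{itemize}
Extend these zeros to a section~$C$ of the quotient family over the rest of~$S^1$, avoiding the
singular set.
Let $W'\!\subset\!W$ be obtained by replacing the block with the image of~$\Phi$ near the node
and by extending this modification along~$C$ as in Lemma~\ref{ord_lmm}.
In~$W'$, the block has been replaced by $j$ blocks of kind~(B0).

The bundle~$Q$ in~\eqref{Q_e} has rank~2; orient it near $t\!=\!0$.
For $t\!\neq\!0$, evaluation at either zero of $\det\Phi$ identifies $Q_t$ with a complex line.
Exactly one of the two zeros, which we call~$z_t$, induces the chosen orientation.
The points $z_t$ with $t\!>\!0$ and $t\!<\!0$ meet the torus $\wt{K}/\lr{h}$ at points $z_+$ and~$z_-$.
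The bundle~$Q$ is orientable if and only if the lift of $C\!\cap\!N$ starting at~$z_+$ ends at~$z_-$.

In a collar of~$K$, deform $f$ to~1 through real functions that are positive on the real circles.
The zeros of this deformation form a 1-manifold~$C_0$ which closes up $C\!\cap\!N$, and
$Z\!=\!Z'\!+\!(C\!\cap\!N)\!+\!C_0$ mod~2.
In each case below, $C_0$ lifts to the double cover with boundary either $\{z_+,z_-\}$ or
$\{z_+,\si(z_-)\}$.
Put $\De_1\!=\!0$ in the first case and $\De_1\!=\!1$ in the second.
Let $\De_2$ be the number of real circles on which $\tau^{-1}\Phi$ is nontrivial in
$\pi_1(\mathrm{SO}(\infty))$.
By~\eqref{Q_e},
$$\ep(W)+\theta(W)=\ep(W')+\theta(W')+\De_1+\De_2.$$
It remains to show that $\De_1\!+\!\De_2$ is odd for~(B4) and even for the other blocks.

(3) {\it Block} (B1).
By changing the sign of~$\Phi$ and interchanging $x$ and~$y$ if necessary, we may assume that
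$\tau\!=\!e^{im\al}$ with $m\!>\!0$.
Take
$$\Phi=x^m+y^{2r-m}=y^{-m}(t^m\!+\!\by^2),\qquad f=p^m+q^{2r-m}e^{-2ir\al}.$$
Since $m$ is even, the zeros are $\by\!=\!\pm i|t|^{m/2}$, and $f\!>\!0$ on the real circles.
The invariant sections of~$\C_m$ are generated by $v_1\!=\!x^m$ and $v_2\!=\!y^{r-m}$, which satisfy
\begin{equation}\label{rel_e}
\by v_1=t^mv_2,\qquad \bx v_2=t^{r-m}v_1.
\end{equation}
As $\Phi\!=\!v_1\!+\!\by v_2$, the sections $v_2$ and $\by v_2$ form a basis of~$Q$, including at
$t\!=\!0$.
So $z_t$ is the zero with $\Im\by\!>\!0$ for both signs of~$t$.
The zeros of the linear homotopy from $f$ to~1 project onto the locus where $f$ is real and
non-positive,
$$\big\{e^{2ir\al}\!=\!-1,~p^m\!\le\!q^{2r-m}\big\}\subset\wt{K}/\lr{h}.$$
This locus consists of two conjugate arcs, and $\Im\by$ has constant sign on each.
Thus, $\De_1\!=\!0$.
Since the rank is~1, $\De_2\!=\!0$.

(4) {\it Block} (B2).
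Take
$$\Phi=\begin{pmatrix}x^m&-y^{r-m}\\ y^{r-m'}&x^{m'}\end{pmatrix}
=\diag\big(e^{im\al},e^{im'\al}\big)
\begin{pmatrix}p^m&-q^{r-m}e^{-ir\al}\\ q^{r-m'}e^{-ir\al}&p^{m'}\end{pmatrix}.$$
The functions $\det\Phi$ and~$f$ are as in~(3), with the even number $m\!+\!m'\!<\!2r$ in place of~$m$.
In particular, the arcs of~$C_0$ join zeros with the same sign of~$\Im\by$.
Let $v_1',v_2'$ be the analogous generators for~$\C_{m'}$.
In~$Q$, we have $v_2'\!=\!-v_1$ and $v_1'\!=\!v_2$.
By~\eqref{rel_e} and its analogue for~$m'$, the sections $v_1,v_2$ form a basis of~$Q$.
At a zero of~$\det\Phi$, their ratio is $v_2/v_1\!=\!\by/t^m$.
Since $m$ is odd, $\Im\by(z_t)$ changes sign with~$t$, and so $\De_1\!=\!1$.

All exponents of $p$ and~$q$ in the last matrix above are odd.
This matrix is therefore linearly homotopic, through invertible matrices, to $\Rot(\psi)$ on
the circle $\al\!=\!0$ and to $\Rot(-\psi)$ on the circle $\al\!=\!\pi/r$.
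Each circle is parametrized by $\psi\!\in\![0,\pi]$.
So $\tau^{-1}\Phi$ is trivial on the first circle and is homotopic to the generator
$\Rot(-2\psi)$ on the second.
Thus, $\De_2\!=\!1$.

(5) {\it Block} (B3).
Take $\Phi\!=\!\Ind\varphi$ with $\varphi\!=\!x^m\!+\!\frac12y^{r-m}$.
The function~$\varphi$ has one zero on each coarse fiber.
Since $m\!\le\!r/2$, this zero lies in the region $|x|\!<\!|y|$.
The bundle~$Q$ is identified with the cokernel of~$\varphi$, which is a complex line.
With the complex orientation, $z_t$ is the zero of~$\varphi$.
On the region $|x|\!\ge\!|y|$ of~$\wt{K}$, both $\varphi$ and
$$e^{im(\al+\psi)}=\varrho^{-m}(x\!+\!i\bar y)^m$$
are homotopic to~$x^m$ through nowhere zero $h$-equivariant functions.
Extend the resulting homotopy between them generically over $|x|\!<\!|y|$, and apply~$\Ind$.
We obtain a homotopy from $\Phi$ to~$\tau$ which is invertible on the real circles,
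since they lie in $|x|\!=\!|y|$.
So $f\!>\!0$ there and $\De_2\!=\!0$.
The zeros of the homotopy of~$\varphi$ form a lift of~$C_0$ with boundary $\{z_+,z_-\}$, and so
$\De_1\!=\!0$.

(6) {\it Block} (B4).
We may assume that $\tau\!=\!-ie^{2i\psi}$, which has the sign of~$t$ on the real circles.
Take $\Phi\!=\!3t\!+\!\bx\!+\!\by$.
On the real circles $|\bx|\!=\!|\by|\!\le\!|t|$, and so $f\!>\!0$.
At a zero of~$\Phi$, the coordinates $\bx$ and $\by$ are the two roots of $z^2\!+\!3tz\!+\!t^r$.
They are distinct real numbers with the sign of~$-t$.
The real sections $1$ and $i(\bx\!-\!\by)$ form a basis of~$Q$, and so $z_t$ is the zero with
$\bx\!>\!\by$.
Thus, $z_+$ lies in $|x|\!<\!|y|$ and $z_-$ lies in $|x|\!>\!|y|$.
These two regions are interchanged by~$\si$ and are separated by the real circles, which $C_0$ avoids.
We conclude that $\De_1\!=\!1$, while $\De_2\!=\!0$.
\end{proof}

\begin{crl}\label{sign_crl}
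If $V$ is a real bundle pair over $(\cX,\phi)$ and $\fo$ is an orientation of~$V^{\phi}$, then
$\ep_V(\ga)\!=\!\lr{\Th_{\fo}(V),[\ga]}$ for every generic loop~$\ga$.
\end{crl}

\begin{proof}
Apply Proposition~\ref{node_prp} to $W\!=\!u^*V\!\oplus\!\C$ with the frames
$\tau_{\nu}\!\oplus\!e_{\nu}$.
The curve~$Z$ is dual to $w_2(\La,s)$.
The number~$c_{\nu}$ is congruent to $r\!-\!1$ plus the number of blocks of kind~(B4) at~$\nu$.
The claim follows from~\eqref{Th_e} and~\eqref{L_e}.
\end{proof}

\section{Topological preliminaries}
\label{topol_sec}

In this section, we show that generic loops detect $\Th_{\fo}(V)$ up to the choice of~$\fo$.
A \textsf{Morse loop} is a compact twisted-oriented 3-dimensional space~$\ov{N}$ over~$\cY$ with
a map $\pi\!:\ov{N}\!\lra\!S^1$ of the following kind.
Near its singular set, it has the same form as $[M/\si]\!\lra\!S^1$ for a generic loop.
On the complement~$\mathring{N}$ of this set, $\pi$ is a Morse function.
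The fibers need not be connected.
As before, a Morse loop determines a manifold~$N$ and a class in $H_3(Y,A;\tZ)$.

\begin{lmm}\label{Morse_lmm}
Suppose the manifold~$N$ of a Morse loop is connected and non-orientable and $\prt N\!\neq\!\emptyset$.
Then there is a generic loop with the same singular set and the same class in $H_3(Y,A;\tZ)$,
all of whose smooth fibers have non-orientable quotients.
\end{lmm}

\begin{proof}
Consider a twisted-oriented surface mapped to~$\ov{N}$, and a path in~$\mathring{N}$ between the images
of two of its points.
We can attach a \textsf{tube} at these two \textsf{feet}, map it along the path, and extend
the twisted orientation.
When the feet move, we drag the path along.

Cut $S^1$ at a regular value.
The fibers of~$\pi$ are then indexed by $t\!\in\![0,1]$, with the same surface~$S$ at both ends.
The fiber just before a critical point of index~2 is obtained from the fiber just after it by
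attaching a tube along a short path.
Keep this tube until $t\!=\!1$, moving its feet with the fibers so that they miss the singular set
and the critical points of indices 1 and~2.
At a critical point of index~3, keep the vanishing sphere until $t\!=\!1$, and map it to the critical
point.
Treat the critical points of indices 1 and~0 in the same way, with $t$ decreasing.

Let $P\!\subset\!\mathring{N}$ be the boundary of a regular neighborhood of a wedge of circles
generating $\pi_1(\mathring{N})$.
This surface is twisted-oriented and non-orientable, and
$\pi_1(P)\!\lra\!\pi_1(\mathring{N})$ is onto.
Add a copy of~$P$ to every fiber.
Add further tubes at $t\!=\!0$ to make the fiber connected, and carry them along to $t\!=\!1$.
We obtain a family $S_t'$ of connected surfaces mapped to~$\ov{N}$, with no critical points other than
the nodes.

Each of $S_0'$ and $S_1'$ is obtained by attaching tubes to the disjoint union of $S$, $P$, and some
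spheres with constant maps.
Choose tubes forming a spanning tree.
By sliding feet over these tubes, we can arrange that each component other than~$P$ carries exactly
one foot and that all other feet lie on~$P$.
Each sphere with its tube is now a disk mapped along a path, and we retract it into~$P$.
Sliding a foot around~$P$ changes the homotopy class of its path arbitrarily.
We can therefore make the paths from the components of~$S$ to~$P$ the same at both ends,
and make all remaining paths constant.
The numbers of remaining tubes at the two ends agree, because the Euler characteristic of the coarse
double is the same for all smooth fibers of the family.
After these deformations, the two ends are identified by a diffeomorphism which commutes with the maps
and is the identity near the singular set.

This closes up the family.
Choose a real fiberwise complex structure on its double which is standard near the nodes.
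The fibers of the double are connected because $P$ is non-orientable, and so we obtain a generic loop.
Its manifold~$N'$ comes with a map to~$N$ which is the identity on the boundary.
Since $N$ is connected and $\prt N\!\neq\!\emptyset$, this map has degree one.
\end{proof}

\begin{prp}\label{real_prp}
Let $V$ be a real bundle pair over $(\cX,\phi)$ with $V^{\phi}$ orientable, and let
$\cR_1,\ldots,\cR_m$ be the components of~$\cR$.
There are homomorphisms $\kappa_i\!:H_3(Y,A;\tZ)\!\lra\!\Z_2$ with the following properties,
for every orientation~$\fo$ and every $\xi\!\in\!H_3(Y,A;\tZ)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Reversing $\fo$ over~$\cR_i$ changes $\lr{\Th_{\fo}(V),\xi}$ by~$\kappa_i(\xi)$.
\item If $\kappa_i(\xi)\!=\!0$ for all~$i$, there is a generic loop~$\ga$ with
$\ep_V(\ga)\!=\!\lr{\Th_{\fo}(V),\xi}$.
\item If $\xi$ is toral, there is such a loop with smooth fibers.
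\end{enumerate}
The smooth fibers of these loops have non-orientable quotients.
\end{prp}

\begin{proof}
The image of $\prt\xi$ in $H_2(A,R\!\times\!B\Z_2;\tZ)$ is a finite combination of the classes of
the surfaces~$K_{\nu}$ and~$T_{\eta}$.
Take the corresponding copies of these surfaces, with the appropriate twisted orientations.
Their boundary bounds a twisted-oriented surface~$F$ in $R\!\times\!B\Z_2$.
After adding closed components to~$F$, the union~$\Pi$ of all these surfaces represents~$\prt\xi$.
Let $F_i\!\subset\!F$ be the part over~$\cR_i$.
Denote by $b_i^H$ and~$b_i^E$ the numbers of its boundary circles that lie on annuli of types~(H)
and~(E), respectively.
Put
$$\kappa_i(\xi)=\chi(F_i)+b_i^H \mod2.$$
The proof of~(1) shows that this is a well-defined homomorphism.

(1) The bundle~$E$ is isomorphic to $E'\!\oplus\!\La_{\R}^{\top}E'$, where $E'$ is glued from~$V^{\phi}$
by the frames~$\tau_{\nu}$.
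So $w_2(E)$ does not depend on~$\fo$.
Call an annulus in~$\Pi$ \textsf{mixed} if exactly one of its boundary circles lies in~$F_i$.
Let $G$ be the union of~$F_i$ and the M\"obius bands and annuli whose whole boundary lies in~$F_i$.
Reversing~$\fo$ over~$\cR_i$ multiplies $s$ by a function~$f$ which equals $-1$ on~$G$ and equals~$1$
outside of $G$ and the mixed annuli.
The class~$a$ is dual to a curve missing the mixed annuli, and $[-1]\!=\!a$.
Thus, $\lr{a\!\cup\![f],\Pi}$ is the number~$w_1^2$ of the closed surface obtained by capping off~$G$.
This number is the Euler characteristic mod~2, which is $\chi(F_i)\!+\!b_i^H\!+\!b_i^E$.
The class~$c$ changes precisely on the mixed annuli of type~(E), whose number is congruent to~$b_i^E$.
The claim follows from~\eqref{change_e}.

(2) We build a Morse loop whose singular set is prescribed by~$\Pi$.
Fill each copy of~$K_{\nu}$ with a neighborhood of the origin in $[\cU/\Ga]$, with
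$\pi\!=\!\pm t\!+\!\hbox{const}$.
Fill each copy of~$T_{\eta}$ with $S^1\!\times\![D^2/\Z_r]$, with $\pi$ the projection or its inverse.
The signs are chosen so that the orientations of the fibers are the complex ones.
Along~$F$, attach the quotient by~$\pm1$ of the disk bundle of its orientation line.
Extend $\pi$ from $\prt F$ to a Morse function on~$F$, and pull it back to this disk bundle.

Cone off the boundary circles of~$F_i$ by the real loci of the node models.
At a cone point, $\pi$ has an extremum in type~(E) and a saddle in type~(H) with $r$ odd.
In type~(H) with $r$ even, it is the function $xy$ on $\R^2/\!\pm\!1$, which is topologically regular.
Computing the Euler characteristic of the coned-off surface shows that the number of critical points
of~$\pi|_{F_i}$ is congruent to $\chi(F_i)\!+\!b_i^H$, and so is even.
At each of these critical points, insert the model of an ordinary node: type~(E) at an extremum and
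type~(H) at a saddle.
We place all nodes in different fibers.
Each insertion replaces a disk in~$\Pi$ by a M\"obius band.
It changes $[\Pi]$ by the generator of $H_2(\mathrm{pt}\!\times\!B\Z_2;\tZ)\!=\!\Z_2$,
with the point in~$\cR_i$.
So in total $[\Pi]$ does not change.

A generic fiber of~$\pi$ meets $\Pi$ in circles, each parallel to a real circle or surrounding a marked
point.
For each of them, add a constant family over~$S^1$ of real circles or marked points, carrying the same
map with the opposite orientation.
Also add one constant ordinary marked point.
The new tori in $R\!\times\!B\Z_2$ factor through circles and so are null-homologous.
The other new tori bound solid tori in~$\cX$, which we add to~$\xi$.
This does not change $\lr{\Th_{\fo}(V),\xi}$, because $a$ vanishes on them.

Both components of the class of~$\Pi$ in
$$H_2(Y\!\times\!S^1;\tZ)=H_2(Y;\tZ)\oplus H_1(Y;\tZ)$$
now vanish.
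So $\Pi$ bounds a twisted-oriented manifold~$N$ over $Y\!\times\!S^1$.
After adding a closed manifold, $N$ represents~$\xi$.
Since $\cX$ is connected, there is a loop in~$Y$ on which $a$ is nonzero.
We take the connected sum of all components of~$N$ and of the non-orientable $S^2$-bundle over this
loop.
This makes $N$ connected and non-orientable without changing its class.
Finally, perturb $\pi$ to a Morse function on~$N$.
The claim follows from Lemma~\ref{Morse_lmm} and Corollary~\ref{sign_crl}.

(3) If $\xi$ is toral, we take no surfaces~$K_{\nu}$ and take $F$ to be a union of tori and Klein
bottles.
We then choose $\pi|_F$ to be a fibration, so that the above construction introduces no nodes.
\end{proof}

\section{Proofs of main statements}
\label{pf_sec}

We first establish the criterion for an arbitrary real bundle pair, as the applications require it in
this form.

\begin{prp}\label{crit_prp}
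Let $V$ be a real bundle pair over $(\cX,\phi)$.
Then $\ep_V$ vanishes on all generic loops if and only if $V^{\phi}$ has an orientation~$\fo$ such that
$\Th_{\fo}(V)$ vanishes on $H_3(Y,A;\tZ)$.
The same holds for loops with smooth fibers and toral classes.
\end{prp}

\begin{proof}
The real locus of a loop with smooth fibers is a union of tori and Klein bottles, and so its class is
toral.
Sufficiency thus follows from Corollary~\ref{sign_crl} in both cases.

For necessity, fix a real curve of genus~2 and map it constantly to the points of a loop in~$\cR$.
The kernel and cokernel of the operator are $V^{\phi}$ and $2V^{\phi}$, respectively.
So $\ep_V$ equals the value of $w_1(V^{\phi})$ on this loop, and $V^{\phi}$ must be orientable.
The smooth case now follows from Proposition~\ref{real_prp}(3).
In the nodal case, Proposition~\ref{real_prp}(2) shows that $\Th_{\fo}(V)$ vanishes on the common kernel
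of $\kappa_1,\ldots,\kappa_m$.
As a homomorphism to~$\Z_2$, it thus equals $\sum_{i\in I}\kappa_i$ for some subset~$I$.
Reversing $\fo$ over the components~$\cR_i$ with $i\!\in\!I$ makes it zero.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
The first statement follows from~\eqref{L_e} and Corollary~\ref{sign_crl}.
The last statement follows from~\eqref{L_e} and Proposition~\ref{crit_prp}.
It remains to show that $\cL$ is not orientable over~$\fB_{3,0}$ if $n$ is even.
We interchange two crosscaps, as in \cite[Example~2.4]{GZ1}.

Let $S$ be the sphere with four crosscaps $c_1,\ldots,c_4$.
Let $N$ be the mapping torus of the half-twist interchanging $c_1$ and~$c_2$, and $M$ be its
orientation cover.
The half-twist acts on $H^1(S;\R)$ with determinant~$-1$.
Since this space is the cokernel of~$\dbar_{\C}$, the class~$\lambda$ is nonzero on the loop~$M$.
The class in $H^1(S;\Z)$ with values $1,1,-1,-1$ on the crosscaps is invariant and reduces to~$w_1(S)$.
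It thus extends to a class in $H^1(N;\Z)$ reducing to~$w_1(N)$.
Compose the corresponding map $N\!\lra\!S^1$ with a loop in~$\cY$ on which $a$ is nonzero.
This gives a loop~$\ga$ of real maps which factors through the circle with the antipodal involution.
Every real bundle pair over this circle is trivial.
Thus, $\ep_{T\cX}(\ga)\!=\!0$ and $\lr{w_1(\cL),\ga}\!=\!n\!+\!1$.
\end{proof}

For the applications, suppose that an odd power $(\La_{\C}^{\top}V)^{\otimes j}$ has a nowhere zero
real section~$s_0$ over~$\cX$, and let $\fo$ be the induced orientation.
The relative twisted Euler class of $(\La^{\otimes j},s^j)$ is $j$ times that of $(\La,s)$.
By~\eqref{change_e},
\begin{equation}\label{beta_e}
\Th_{\fo}(V)=\delta\beta,\qquad\hbox{where}\quad \beta=a\cup[s^j/s_0]+w_2(E)+c\in H^2(A;\Z_2).
\end{equation}
The class~$\beta$ restricts to $w_2(V^{\phi})$ on $R\!\times\!B\Z_2$ and to zero on each~$T_{\eta}$.
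If in addition $V^{\phi}$ has a spin structure, then
\begin{equation}\label{mu_e}
\beta=\sum_{\nu}\mu_{\nu}[K_{\nu}]^*,\qquad
\mu_{\nu}=c_{\nu}+\big\langle a,\{s^j/s_0\!<\!0\}\!\cap\!K_{\nu}\big\rangle+m_{\nu}.
\end{equation}
Here $m_{\nu}$ is the number of circles in~$\prt K_{\nu}$ over which the frame
$\tau_{\nu}\!\oplus\!e_{\nu}$ does not lift to the spin structure.
In this situation, $\ep_V(\ga)$ is the sum of the numbers~$\mu_{\nu}$ over the twisted nodes of~$\ga$.

\begin{lmm}\label{odd_lmm}
Suppose $r$ is odd.
In type~(E), $\mu_{\nu}\!=\!0$.
In type~(H),
$$\mu_{\nu}=r\big(\age(h)-\age(h^{1/2})\big)\mod2,$$
where $h^{1/2}$ is the square root of~$h$ in~$\lr{h}$ and the ages are taken in~$V_y$.
\end{lmm}

\begin{proof}
In both types, $c_{\nu}\!=\!0$ and $K_{\nu}$ is a M\"obius band, and $a$ is nonzero on its core.
In type~(H), the real circle maps to a point of~$\cR$ and the frame is constant on it.
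So $m_{\nu}\!=\!0$.
Let $m_1,m_2,\ldots$ be the even weights of the blocks and $m$ be their sum.
Then $s^j/s_0\!=\!(e^{2ir\al})^{jm/2r}$, and $\{e^{2ir\al}\!=\!-1\}$ is the core.
Thus, $\mu_{\nu}\!\equiv\!m/2$.
The eigenvalues of~$h^{1/2}$ are $e^{2\pi i\theta_i}$ with $\theta_i\!=\!m_i/2r\!\in\!(-\frac12,\frac12)$.
In this range, the fractional parts satisfy $\{2\theta\}\!-\!\{\theta\}\!=\!\theta$.
So $\age(h)\!-\!\age(h^{1/2})\!=\!m/2r$, which gives the claim.

In type~(E), a block~(B3) of weight~$m$ contributes the factor $e^{im(2\psi-\pi/2)}$ to~$s$.
Since $\{e^{i(2\psi-\pi/2)}\!=\!-1\}$ is the core, it contributes $m$ to the middle term of~$\mu_{\nu}$.
The $r$-fold cover of the real circle is constant in the chart of~$\cR$, and the frame of the block
winds $m$ times along it.
Since $r$ is odd, the block also contributes $m$ to~$m_{\nu}$.
The two contributions cancel.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary~\ref{ro_crl}}}]
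Following~\cite{GI}, let $V\!=\!T\cX\!\oplus\!L^*\!\oplus\!\phi^*\ov{L}^*$.
Then $\ep_V\!=\!\ep_{T\cX}$, the real bundle pair $\La_{\C}^{\top}V$ is trivial, and $V^{\phi}$ is spin.
By~\eqref{mu_e}, $\ep_V$ vanishes on loops without twisted nodes.
This gives~(1).

At a node of type~(H), the added summand consists of two copies of the same line~$\C_m$.
It therefore does not affect the parity in Lemma~\ref{odd_lmm}.
If (c) holds, all numbers~$\mu_{\nu}$ vanish, which gives~(a).
It is clear that (a) implies~(b).

Suppose \eqref{age_e} fails for some $(y,k)$ and~$h$, and let $\Ga\!=\!\lr{h,k}$.
Consider the 0-dimensional real orbifold $[\mathrm{pt}/\lr{h}]$ with quotient $[\mathrm{pt}/\Ga]$,
and the real bundle pair $V\!=\!T_y\cX$ over~it.
Its real locus is a point, and $(\La_{\C}^{\top}V)^{\otimes r}$ is trivial.
By Lemma~\ref{odd_lmm}, the node~$\nu$ of type~(H) with generator~$h^2$ has $\mu_{\nu}\!=\!1$ for either
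orientation.
Since $r$ is odd, $H_2(B\Ga,B\lr{k};\tZ)$ is a finite group of odd order.
So an odd multiple of~$[K_{\nu}]$ is the image of a class $\xi\!\in\!H_3(B\Ga,A;\tZ)$.
By~\eqref{beta_e} and~\eqref{mu_e}, $\lr{\Th_{\fo}(V),\xi}\!=\!1$ for both orientations.
Propositions~\ref{crit_prp} and~\ref{real_prp} now give a loop with $\ep_V\!=\!1$ whose smooth fibers
have non-orientable quotients.

Composing with $[\mathrm{pt}/\Ga]\!\lra\!\cY$ gives a loop of degree~0 maps, which are
$J$-holomorphic.
The non-real locus of each smooth fiber is connected, and so we can add conjugate pairs of ordinary
marked points to make all these maps stable.
By~\eqref{L_e}, $w_1(\cL)$ is nonzero on the resulting loop.
Thus, (b) implies~(c).
\end{proof}

\section{Examples: weighted projective spaces}
\label{wps_sec}

In this section, we establish Theorem~\ref{wps_thm}.
We have
$$\cX=[S^{2n+1}/\mathrm{U}(1)],\qquad \cY=[S^{2n+1}/\mathrm{O}(2)],\qquad \cR=[S^n/\!\pm\!1],\qquad
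T\cX\oplus\C\approx\bigoplus_j\cO(w_j).$$
Since $n\!\ge\!2$, the space~$R$ is connected and $\pi_1(R)\!=\!\Z_2$.
Let $z\!\in\!H^1(R;\Z_2)$ be the generator and $|w|\!=\!\sum w_j$.
Then $w_1(T\cR)\!=\!|w|z$.

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{wps_thm}}}]
In steps (1)--(3), we show that \eqref{wps_e1} and~\eqref{wps_e2} are the conditions of
Theorem~\ref{main_thm}.
In step~(4), we show that they are necessary for the moduli spaces themselves.

(1) We may assume that $n$ is odd and $|w|$ is even.
Append $|w|$ weights equal to~$-1$, and let $V$ be the sum of the lines $\cO(w_j)$ over the enlarged list.
This changes neither $\ep_V$ nor the parities in~\eqref{wps_e2}.
The weights now add up to zero, so \eqref{beta_e} applies with $j\!=\!1$.
The argument below is the same for both orientations of~$V^{\phi}$.
Let $b$ be the number of odd weights in the enlarged list.
It is even, and the last condition in~\eqref{wps_e1} says that $4|b$.
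Furthermore, $w_2(V^{\phi})\!=\!(b/2)z^2$.

The group $H_2(Y;\tZ)\!=\!H_2(B\mathrm{O}(2);\tZ)$ is $\Z\!\oplus\!\Z_2$.
Its free part is detected by the twisted Euler class.
Its torsion is generated by $\R\P^2\!\subset\!\mathrm{pt}\!\times\!B\Z_2$, on which $\beta$ vanishes.
The $\mathrm{O}(2)$-bundle is flat over~$A$, and so $H_2(A;\tZ)$ maps to the torsion.
Every class in $H_2(A;\tZ)$ is thus a boundary, possibly after adding this~$\R\P^2$.
It follows that $\Th_{\fo}(V)$ vanishes on $H_3(Y,A;\tZ)$ if and only if $\beta$ vanishes on
$H_2(A;\tZ)$.

(2) The connected sum of this $\R\P^2$ with an $\R\P^2$ on which $z\!=\!a$ is a Klein bottle in
$R\!\times\!B\Z_2$.
It bounds in~$Y$, and $\beta$ takes the value $b/2$ on~it.
So $4|b$ is necessary, already for smooth domains.
If $4|b$, then $V^{\phi}$ is spin and \eqref{mu_e} applies.
This settles the case of smooth domains.

The group $H_1(R\!\times\!B\Z_2;\tZ)\!=\!\Z_2$ is detected by~$z$.
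If $r$ is odd, $z$ vanishes on~$\prt K_{\nu}$.
If $r$ is even, $z$ is nonzero on both circles of~$\prt K_{\nu}$.
So each $K_{\nu}$ is completed to a cycle by a surface in $R\!\times\!B\Z_2$.
The condition for nodal domains is therefore that $\mu_{\nu}\!=\!0$ for all~$\nu$.

(3) Every odd element of $\mathrm{O}(2)$ is an involution and inverts $\mathrm{U}(1)$.
The twisted nodes are thus those of type~(H) with $h\!=\!e^{2\pi id/r}$, for $r$ and~$d$ as in the
statement, and those of type~(E) with $r\!=\!2$.
For odd~$r$, Lemma~\ref{odd_lmm} gives the second condition in~\eqref{wps_e2}.

Consider type~(H) with $r$ even.
Then $c_{\nu}\!=\!1$, and the middle term in~\eqref{mu_e} vanishes because $K_{\nu}$ is an annulus.
The weights of the blocks are $dw_j\!-\!rf_j$, where $f_j\!=\!\flr{dw_j/r}$.
The action of $e^{\pi id/r}\!\in\!\mathrm{U}(1)$ identifies $V^{\phi}$ over the circle $\al\!=\!0$ with
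$V^{\phi}$ over the circle $\al\!=\!\pi/r$.
This identification respects the spin structure, which we take to be pulled back from~$B\{\pm1\}$.
Under it, the frames~$\tau_{\nu}$ over the two circles differ by left multiplication by
$D\!=\!\diag((-1)^{f_j})$.
On the lines of even weight, the resulting loop of matrices is constant.
On a block~(B2), it is $\Rot(-\psi)D\Rot(\psi)$ with $\psi\!\in\![0,\pi]$.
This loop is constant if the two signs in~$D$ agree, and is the nontrivial loop $D\Rot(2\psi)$ otherwise.
Thus,
$$\mu_{\nu}=1+\sum_{w_j\,\mathrm{odd}}f_j=1+\sum_jw_j\flr{dw_j/r}\mod2.$$
This gives the first condition in~\eqref{wps_e2}.

Finally, consider type~(E) with $r\!=\!2$.
Put $\psi'\!=\!\al\!+\!\pi/4$ and $\al'\!=\!\psi\!-\!\pi/4$.
In these coordinates, the action of~$\Ga$ on~$\wt{K}$ is that of type~(H) with $r\!=\!2$.
On each pair of lines of odd weight, take $L$ to be spanned by $\frac12(1,-i)$.
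The frame~(B3) is then $e^{i\al'}\Rot(\psi')$, which is the frame~(B2).
Since $\sum f_j\!=\!-b/2$ is even, $\det D\!=\!1$.
So $e_{\nu}$ is constant and $c_{\nu}\!=\!1$.
This node therefore gives the same condition as the node of type~(H) with $r\!=\!2$.

(4) Suppose one of the conditions fails.
Section~\ref{pf_sec} provides a loop with $w_1(\cL)\!\neq\!0$, which has smooth fibers if
\eqref{wps_e1} fails.
Either its domain is constant, or the non-real locus of each of its smooth fibers is connected.
In both cases, $M\!-\!M^{\si}\!\lra\!S^1$ has sections meeting every irreducible component of every
fiber and missing the marked points.
The sign of the loop depends only on the family of domains and on $H\!=\!u^*\cO(1)$.
By~\eqref{Q_e}, it does not change if $H$ is twisted by such sections together with their conjugates.

Give $H$ a real fiberwise holomorphic structure.
After sufficiently many twists, each $H^{w_j}$ has vanishing~$H^1$ on every fiber, and its sections
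generate its invariant part at every point.
Choose generic families of real holomorphic sections of $H^{w_0},\ldots,H^{w_n}$.
A common zero imposes $2n\!+\!2\!>\!3$ conditions at an ordinary non-real point and
$n\!+\!1\!>\!2$ conditions at an ordinary real point.
The order of each marked point or node divides some weight.
So a common zero imposes at least two conditions along a marked circle and at least one at a node.
The sections thus have no common zeros.
They define a loop of stable unobstructed real holomorphic maps to~$\cX$ on which $w_1(\cL)$ is nonzero.
\end{proof}

\end{document}
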